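\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathcal F}
\newcommand{\Y}{\mathcal Y}
\newcommand{\bW}{\mathbf W}
\newcommand{\tW}{\widetilde W}
\newcommand{\tB}{\widetilde B}
\newcommand{\tbW}{\widetilde{\mathbf W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\bb}{\mathsf b}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}[section]
\newtheorem*{assk}{Assumption $(H_k)$}
\newtheorem*{asspsi}{Assumption $(H_\psi)$}
\numberwithin{equation}{section}

\begin{document}

\title[The free boundary under rough volatility]{The free boundary of reflected BSDEs for American options under rough volatility}
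\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the exercise boundary of the American put in Gaussian rough volatility models, including the rough Bergomi model, for every Hurst index $H\in(0,1/2)$. The associated obstacle problem is infinite dimensional and has only two directions of diffusion. We prove that its free boundary is a $C^{1,\alpha}$ function of the forward volatility curve and is locally Lipschitz in the maturity. The price leaves the payoff quadratically, with an explicit coefficient.

As an application, we determine the dynamics of the exercise boundary. It is the sum of a Brownian stochastic integral and a process whose increments behave like those of a fractional Brownian motion of index $H+1/2$. Hence the boundary has the H\"older regularity of Brownian motion, however small $H$ is, but it is not a semimartingale. The proofs rest on a model-free estimate for the stock conditioned on never being exercised.
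\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

This paper concerns the reflected backward stochastic differential equation (RBSDE) which prices an American put when volatility is rough. With strike $1$ and interest rate $r>0$, the equation is
\begin{equation}\label{e:RBSDE}
\left\{\begin{aligned}
&Y_t=(1-e^{X_T})^+-\int_t^T rY_s\,ds-\int_t^T Z_s\,d\bW_s+K_T-K_t,\\
&Y_t\ge (1-e^{X_t})^+,\qquad \int_0^T\big(Y_t-(1-e^{X_t})^+\big)\,dK_t=0 .
\end{aligned}\right.
\end{equation}
Here $\bW=(W,W^\perp)$ is a planar Brownian motion and $B=\rho W+\sqrt{1-\rho^2}\,W^\perp$. The log-price and its volatility are
\begin{equation}\label{e:model}
X_t=x+\int_0^t\big(r-\tfrac12\sigma_s^2\big)ds+\int_0^t\sigma_s\,dB_s,\qquad
\sigma_t=\psi(V_t),\qquad V_t=\theta(t)+\int_0^tk(t-s)\,dW_s .
\end{equation}
The main example is $k(a)=a^{H-1/2}$ with $\psi$ exponential. This is the rough Bergomi model \cite{BFG}, and empirical values of $H$ are close to $0.1$ \cite{GJR}. The holder exercises when $X_t$ first falls to a level $\bb_t$, which depends on the whole past of $W$. Our aim is to describe this free boundary.

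RBSDEs and their relation to optimal stopping are due to El Karoui et al.\ \cite{EKPPQ}. For constant volatility, the boundary gives the price through the early exercise premium formula \cite{Jacka,Kim}, and it is smooth \cite{CC}. For Markovian stochastic volatility, qualitative properties were obtained by Touzi \cite{Touzi} and Lamberton--Terenzi \cite{LT}. Two problems lead us to the rough case.

\medskip
(a) \emph{American options under rough volatility.} Bank et al.\ \cite{BBFP} price European options by freezing $W$ and solving a rough PDE. Li--Zhang--Zhang \cite{LZZ} solve RBSDEs with rough drivers in order to treat American options in the same way, and they leave the rigorous link with the pricing problem open. See \cite{FSZZ} for the later intrinsic theory of rough BSDEs, and \cite{BDFF} for duality with frozen noise. A holder for whom $W$ is frozen knows its future, so the actual exercise rule has to be found from \eqref{e:RBSDE}. Existing work on this problem provides a backward SPDE formulation \cite{BQY}, Markovian approximations \cite{CPZ} and signature methods \cite{BPS}. To our knowledge, neither the regularity of the exercise boundary nor smooth fit has been established in a rough model.

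\medskip
(b) \emph{Obstacle problems without ellipticity.} As in Viens--Zhang \cite{VZ}, the model becomes Markovian once the forward curve $\theta_t=\E[V_{t+\cdot}\,|\,\F_t]$ is added to the state. Then $\bb_t=b(T-t,\theta_t)$, where $b$ is the free boundary of an obstacle problem in infinitely many variables. The theory of Caffarelli \cite{Caf}, applied to options by Laurence--Salsa \cite{LS}, relies on uniform ellipticity. For Kolmogorov operators, \cite{FNPP} gives the optimal regularity of the solution. Probabilistic methods give Lipschitz boundaries for diffusions with a constant diffusion matrix (De Angelis--Stabile \cite{DS}), and $C^1$ boundaries in one space dimension (De Angelis--Lamberton \cite{DL}). None of these results applies to \eqref{e:model}.

\medskip
We obtain three results, for every $H\in(0,1/2)$ and with no smallness condition. First, $b$ is locally Lipschitz in the maturity and of class $C^{1,\alpha}$ in the curve (Proposition \ref{p:lip} and Theorem \ref{t:main}). Second, smooth fit holds with an explicit quadratic coefficient, and $dK_t=r\one_{\{X_t\le\bb_t\}}dt$ (Proposition \ref{p:fit} and Corollary \ref{c:EEP}). Third, we identify the dynamics of the boundary (Theorem \ref{t:dyn}). We show that
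\[
\bb_t=\bb_0+\int_0^t\beta_s\,dW_s+A_t,
\]
where $A$ is locally H\"older continuous on $[0,T)$ of every order below $H+1/2$. For $k(a)=a^{H-1/2}$ we have, in probability,
\[
A_{t+h}-A_t=\lambda_t\big(\widehat W_{t+h}-\widehat W_t\big)+o(h^{H+1/2}),\qquad \widehat W_t=\int_0^t(t-s)^H dW_s,
\]
with an explicit $\lambda_t$. In the rough Bergomi model the exponents $1/2$ for $\bb$ and $H+1/2$ for $A$ are sharp, and $\bb$ is not a semimartingale. We treat a stock without dividends. Non-Gaussian models such as rough Heston are not covered.

\medskip
The main idea is to condition on the event that the option is never exercised. This event becomes arbitrarily unlikely as the starting point approaches the boundary. However, waiting costs interest. The optimal time $\tau$ therefore satisfies, under the share measure $\PP^y$,
\[
\PP^y(\text{no exercise}\mid\tau>\delta)\ge1-e^{-r\delta}.
\]
Consequently the conditioned noise obeys a Burkholder type inequality, uniformly up to the boundary. We then apply the rule $\tau$ in a perturbed model, and find that $b$ is Lipschitz and semiconcave. This step is related to the ratio formula for exercise boundaries in Bank--F\"ollmer \cite{BF}, and to the gradient quotients used in \cite{DS}.

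The remaining difficulty is to exclude kinks without a Harnack inequality. A kink in the direction of the noise would let the process survive in a cone wider than a half-plane, which contradicts the quadratic growth of the price. For the other directions, we stop three nearby problems at a common time. The loss from doing so is quadratic in the oscillation of the slope of $b$, and this yields a self-improving estimate. The scheme ``Lipschitz, then flat, then $C^{1,\alpha}$'' is that of the classical obstacle problem. At small scales the conditioned noise is governed by a three-dimensional Bessel process, which also appears in \cite{DL}. This is the source of the extra half derivative of $A$.

\subsection{Structure of the paper}

Section \ref{s:prelim} contains the assumptions and the basic facts on the stopping problem. Section \ref{s:reg} proves the regularity of $b$. Section \ref{s:app} treats smooth fit and the dynamics of the boundary. Appendix \ref{a:curves} proves the estimates on forward curves, and Appendix \ref{a:BM} records two facts about planar Brownian motion.

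\section{Preliminaries}\label{s:prelim}

\subsection{Notations and basic definitions}

Let $(\F_t)$ be the augmented filtration of $\bW$ under $\PP$. Fix $r>0$, $H\in(0,1/2)$ and $\rho\in(-1,1)$, and put $\bar\rho=\sqrt{1-\rho^2}$. The following assumptions are always in force.

\begin{assk}
The kernel $k\in C^2(0,\infty)$ is nonnegative, and $|k^{(j)}(a)|\le C_0a^{H-1/2-j}$ for $j=0,1,2$.
\end{assk}

\begin{asspsi}
The function $\psi\in C^2(\R)$ is positive, and $|\psi^{(j)}(v)|\le C_0e^{C_0v^+}$ for $j=0,1,2$. Either $\rho\le0$ or $\psi$ is bounded.
\end{asspsi}

\begin{remark}
In the rough Bergomi model, $\rho\le0$ is exactly the condition for the discounted stock to be a martingale \cite{Gas}. Only the values of $k$ and $\theta$ on $[0,T]$ affect the price. Thus smooth nonnegative kernels are covered too, including the sums of exponentials used in degenerate multi-factor Markov models.
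\end{remark}

{\it Exponents:} Fix $\mu\in(0,1]$ with $2H(1+\mu)<1$. Let $\kappa\in(0,H)$ and $q>2$ satisfy
\[
\gamma:=\kappa+\tfrac1q-\tfrac12>0 .
\]
We can take $\gamma$ as close to $H$ as we wish, without changing $\mu$.

\smallskip
{\it Spaces of curves:} Let $\Theta$ be the Banach space of all $\theta\in C[0,\infty)\cap C^1(0,\infty)$ with
\[
\|\theta\|:=\sup_a|\theta(a)|+\sup_{a>0}(a\wedge1)^{1-\kappa}|\dot\theta(a)|<\infty .
\]
We write $|\varphi|_{q,T}$ for the norm of $L^q(0,T)$, and $|\varphi|_q$ for the norm of $L^q((0,\infty),e^{-a}da)$. Note that $|k|_q<\infty$. We put $k_\eps=\eps\,k(\eps^2+\cdot)$. The H\"older seminorm of order $\frac12-H+\kappa$ of $W$ on $[0,s]$ is denoted by $[W]_s$.

\smallskip
{\it States:} We write $y=(T,\theta)$, $y'=(T',\theta')$, $y+\varphi=(T,\theta+\varphi)$ and $z=(x,y)$. For $R\ge1$ let
\[
\Y_R=\{(T,\theta):R^{-1}\le T\le R,\ \|\theta\|\le R\}.
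\]
For $a\in\R$ set
\[
\varrho_a(y,y')=|a|\vee|T-T'|^{1/2}\vee|\theta'-\theta-ak|_q^{1/(1+2\gamma)},\qquad \varrho=\min_a\varrho_a .
\]
Then $\varrho_{a+a'}(y,y'')\le\varrho_a(y,y')+\varrho_{a'}(y',y'')$, and $\varrho$ is a metric.

Constants $c,C>0$ depend only on the model, on the exponents and on $R$. We often apply an earlier result with a larger radius determined by $R$.

\subsection{Property of forward curves}

For a starting point $z=(x,T,\theta)$ and $s\le T$, let
\[
\theta_s(a)=\theta(s+a)+\int_0^sk(s-t+a)\,dW_t,\qquad y_s=(T-s,\theta_s),\qquad z_s=(X_s,y_s).
\]
Then $V_s=\theta_s(0)$. After time $s$, the system is again \eqref{e:model}, started from $z_s$ and driven by the later increments of $\bW$. The next lemma is proved in Appendix \ref{a:curves}.

\begin{lemma}\label{l:curve}
Let $s\le R$ and $\eps\le1$.
\begin{itemize}
\item[(i)] We have $\sup_a|\theta_s(a)-\theta(s+a)|\le C[W]_ss^\kappa$, $\|\theta_s\|\le\|\theta\|+C[W]_s$, and
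\[
|\theta_s-\theta-W_sk|_q\le C(\|\theta\|+[W]_s)\,s^{1/2+\gamma}.
\]
\item[(ii)] We have $|k(s+\cdot)-k|_q\le Cs^\gamma$, $|k_\eps-\eps k|_q\le C\eps^{1+2\gamma}$ and $\|k_\eps\|\le C\eps^{2(H-\kappa)}$.
\item[(iii)] If $\|\varphi\|\le R$ and $\varrho(y,y+\varphi)\le\eps$, then for $0<l\le\sqrt R$,
\[
\sup_{[0,R]}|\varphi|\le C\eps^{2\kappa},\qquad |\varphi^2|_{q,R}\le C\eps^{1+2\gamma(1+\mu)},\qquad |\varphi|_{2,l^2}\le C(l\wedge\eps)(l\vee\eps)^{2\gamma}.
\]
\end{itemize}
\end{lemma}

Let $M_s=e^{X_s-x-rs}$, and put
\[
\tbW=(\tW,\tW^\perp)=\bW-(\rho,\bar\rho)\int_0^\cdot\sigma_s\,ds,\qquad \tB=B-\int_0^\cdot\sigma_s\,ds .
\]
Since $k\ge0$ and $\rho\sigma\le C$, the first bound of Lemma \ref{l:curve}(i), applied to $\tW$, gives
\begin{equation}\label{e:upper}
\sup_a\theta_s(a)\le\sup\theta+C+C[\tW]_s,\qquad s\le T\le R .
\end{equation}
As in \cite{Gas}, it follows that $M$ is a martingale. Indeed, let $\chi_n$ be the first time at which $V\ge n$, capped at $T$. Under $M_{\chi_n}\PP$, the process $\tW$ is a Brownian motion up to $\chi_n$. So \eqref{e:upper} gives $\E[M_{\chi_n};\chi_n<T]\to0$, and hence $\E M_T=1$.

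The \emph{share measure} is $\PP^y=M_T\PP$, with expectation $\E^y$. Under it $\tbW$ is a Brownian motion. Moreover, $\tW^\perp$ is independent of $W$, by the Cameron--Martin theorem applied conditionally on $W$.

\subsection{The stopping problem}

An \emph{exercise rule} is a stopping time $\chi$ with values in $[0,T]\cup\{\infty\}$. The price of the put is
\[
u(z)=\sup_\chi\E\big[e^{-r\chi}(1-e^{X_\chi});\chi\le T\big].
\]
We put $w(z)=u(z)-(1-e^x)\ge0$ and $v(z)=e^{-x}w(z)$. Since $M$ is a martingale,
\begin{equation}\label{e:w}
w(z)=\sup_\chi J_z(\chi),\qquad J_z(\chi):=e^x\,\PP^y(\chi=\infty)-\E[1-e^{-r\chi}].
\end{equation}
Thus $w$ is convex and nondecreasing in $e^x$, and it vanishes exactly for $x\le b(y)$, for some $b(y)\in[-\infty,0]$. We call $b$ the \emph{free boundary}. Note that $b(0,\theta)=0$ and that $b$ is nonincreasing in $T$. Set
\[
D=x-b(y),\qquad D_s=X_s-b(y_s),\qquad \tau=\inf\{s\le T:D_s\le0\},\qquad p(z)=\PP^y(\tau=\infty).
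\]

The function $u$ is continuous, with the uniform norm on curves, by bounded convergence. It is positive for $T>0$, since $X_T$ is Gaussian given $W$. We use the following standard facts of optimal stopping (see \cite{EKPPQ}). By the Markov property, $e^{-rs}u(z_s)$ is the Snell envelope of the discounted payoff, and $Y_s=u(z_s)$ solves \eqref{e:RBSDE}. The envelope is a supermartingale, and it is a martingale up to $\tau\wedge T$. In particular $\tau$ is optimal in \eqref{e:w}.

In terms of $\PP^y$, these facts read as follows. For every stopping time $\chi\le T$,
\begin{equation}\label{e:DPP}
v(z)\ge\E^y[v(z_\chi)]-\E^y\int_0^\chi re^{-X_s}ds=\E^y[v(z_\chi)]-e^{-x}\E[1-e^{-r\chi}].
\end{equation}
If moreover $\chi\le\tau$, then equality holds, and $p(z_\chi)=\PP^y(\tau=\infty\,|\,\F_\chi)$. For every exercise rule $\chi\le\tau$,
\begin{equation}\label{e:loss}
w(z)=J_z(\chi)+e^x\,\E^y[v(z_\chi);\chi\le T].
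\end{equation}
Finally, using the rule $\tau$ at another point $x'$ gives
\begin{equation}\label{e:sub}
w(x',y)\ge w(x,y)+(e^{x'}-e^x)p(x,y),\qquad\text{and hence}\qquad v\le(D\wedge1)\,p\ \text{ if }D\ge0 .
\end{equation}

\section{Regularity of the free boundary}\label{s:reg}

\subsection{Conditioning on no exercise}

If $x>b(y)$, then $p(z)>0$ by \eqref{e:w}, and we define
\[
\Q^z=\PP^y(\,\cdot\mid\tau=\infty).
\]
The following estimate uses no property of the volatility other than that $M$ is a martingale.

\begin{lemma}\label{l:key}
For $x>b(y)$ and $0<\delta\le T$,
\[
\PP^y(\tau>\delta)\le \frac{p(z)}{1-e^{-r\delta}} .
\]
Consequently, if $\PP^y(E\,|\,\F_\delta)\le\eta$ a.s., then $\Q^z(E)\le\eta/(1-e^{-r\delta})$.
\end{lemma}

\begin{proof}
Since $J_z(\tau)\ge0$, we have $(1-e^{-r\delta})\PP(\tau>\delta)\le e^xp$. Since $X_\tau\le0$ on $\{\tau\le T\}$,
\[
e^x\,\PP^y(\delta<\tau\le T)=\E[e^{X_\tau-r\tau};\delta<\tau\le T]\le e^{-r\delta}\,\PP(\tau>\delta).
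\]
These two bounds give the first claim. The second follows from $\Q^z(E)\le\PP^y(E,\tau>\delta)/p$.
\end{proof}

\begin{lemma}\label{l:BDG}
Let $s\le T\le R$, $m\ge1$ and $q'>2$. Let $\Q$ be $\Q^z$ or $\PP^y$. Then
\[
\big\|[\tW]_s\big\|_{L^m(\Q)}\le C\sqrt m\,s^{(H-\kappa)/2},
\]
and for every progressively measurable $\phi$ with square integrable paths,
\[
\Big\|\sup_{t\le s}\Big|\int_0^t\phi\,d\tB\Big|\Big\|_{L^m(\Q)}\le C_{m,q'}\big\||\phi|_{q',s}\big\|_{L^{2m}(\Q)} .
\]
\end{lemma}

\begin{proof}
We estimate the contribution of $I=[\delta,2\delta]$ and sum over $\delta=2^{-j}s$, $j\ge1$. Put $L=\log(2R/\delta)$.

By Fernique's theorem and Lemma \ref{l:key}, the H\"older seminorm of $\tW$ on $I$ exceeds $t\delta^{H-\kappa}$ with $\Q$-probability at most $C\delta^{-1}e^{-ct^2}$. So its $L^m(\Q)$ norm is at most $C\delta^{H-\kappa}(\sqrt m+\sqrt L)$. This gives the first bound.

For $\lambda>0$, let
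\[
G=\sup_{t\in I}\Big(\lambda\Big|\int_\delta^t\phi\,d\tB\Big|-\frac{\lambda^2}2\int_\delta^t\phi^2\Big).
\]
The exponential supermartingale inequality gives $\PP^y(G>t\,|\,\F_\delta)\le2e^{-t}$. By Lemma \ref{l:key}, $\|G\|_{L^m(\Q)}\le C_mL$. Optimising over $\lambda$, we get
\[
\Big\|\sup_{t\in I}\Big|\int_\delta^t\phi\,d\tB\Big|\Big\|_{L^m(\Q)}\le C_m\sqrt L\,\Big\|\int_I\phi^2\Big\|_{L^m(\Q)}^{1/2}\le C_m\sqrt L\,\delta^{1/2-1/q'}\big\||\phi|_{q',s}\big\|_{L^{2m}(\Q)},
\]
which is summable.
\end{proof}

From now on, $\Lambda$ denotes any random variable bounded by $C\exp(C[\tW]_T)$. All its moments under $\PP^y$ and $\Q^z$ are bounded. If $T\le R$ and $\|\theta\|\le R$, then \eqref{e:upper} and Lemma \ref{l:curve} give
\[
|\psi^{(j)}(V_s)|\le\Lambda,\qquad |W_s-\tW_s|\le\Lambda s,\qquad [W]_s\le[\tW]_s+\Lambda\sqrt s,\qquad |V_s-V_0|\le\Lambda s^\kappa .
\]
Hence, for both measures and every $q'>2$,
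\begin{equation}\label{e:X}
\Big\|\sup_{t\le s}|X_t-x-\sigma_0\tB_t|\Big\|_{L^m(\Q)}\le C_{m,q'}\,s^{\kappa+1/q'} .
\end{equation}

For $x>b(y)$, define the linear functional
\begin{equation}\label{e:ell}
\ell^z[\varphi]=-\E^{\Q^z}\int_0^T\psi'(V_s)\varphi(s)\,d\tB_s .
\end{equation}
By Lemma \ref{l:BDG}, $|\ell^z[\varphi]|\le C|\varphi|_{q,T}$ when $T\le R$ and $\|\theta\|\le R$. For each $y$ we choose a weak limit point $\ell^y$ of $\ell^{(x,y)}$ as $x\downarrow b(y)$, and we put
\[
\beta(y)=\ell^y[k].
\]
Theorem \ref{t:main} will show that there is only one limit point.

\begin{proposition}\label{p:lip}
\begin{itemize}
\item[(i)] Let $T\le R$, and let $\theta,\theta'\in\Theta$ be bounded above by $N\ge0$. Then
\[
|b(T,\theta)|\le Ce^{CN}T^{1/q},\qquad |b(T,\theta)-b(T,\theta')|\le Ce^{CN}|\theta-\theta'|_{q,T}.
\]
\item[(ii)] For $y,y'\in\Y_R$ and $x\in\R$,
\[
w(x,y)\le w\big(x+C|T-T'|+C|\theta-\theta'|_q,\ y'\big).
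\]
In particular, $|b(y)-b(y')|\le C|T-T'|+C|\theta-\theta'|_q$.
\item[(iii)] If $y,y+\varphi\in\Y_R$, then $b(y+\varphi)\le b(y)+\ell^y[\varphi]+C|\varphi^2|_{q,T}$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $x>b(y)$. Consider a second model on $[0,T]$, with rate $\lambda r$ and volatility $\sigma'$, whose exponential $M'$ is a martingale. Let $w'$ be its function \eqref{e:w}, and put
\[
\mathcal E=-\E^{\Q^z}\log\frac{M'_T}{M_T}=\E^{\Q^z}\Big[-\int_0^T(\sigma'-\sigma)\,d\tB+\frac12\int_0^T(\sigma'-\sigma)^2ds\Big].
\]
By Jensen's inequality, $\E[M'_T;\tau=\infty]\ge p(z)e^{-\mathcal E}$. Also $1-e^{-\lambda r\tau}\le(\lambda\vee1)(1-e^{-r\tau})$. Using the rule $\tau$ in the second model, we obtain
\begin{equation}\label{e:jensen}
w'(x+\mathcal E+\log^+\lambda)\ge w(x,y)>0 .
\end{equation}

First take $\lambda=1$ and $\sigma'=0$. Then $w'$ vanishes on $(-\infty,0]$, so $x\ge-\mathcal E$. By \eqref{e:upper} and Lemma \ref{l:BDG}, $\mathcal E\le Ce^{CN}T^{1/q}$. This proves the first bound in (i).

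Next take $\lambda=1$ and $\sigma'=\psi(V+\varphi)$, where $\varphi=\theta'-\theta$. Then
\[
|\sigma'-\sigma|\le e^{CN}\Lambda|\varphi|,\qquad |\sigma'-\sigma-\psi'(V)\varphi|\le e^{CN}\Lambda\varphi^2 .
\]
Lemma \ref{l:BDG} gives
\[
\mathcal E\le Ce^{CN}\big(|\varphi|_{q,T}+|\varphi|_{q,T}^2\big),\qquad \mathcal E\le\ell^z[\varphi]+Ce^{CN}|\varphi^2|_{q,T}.
\]
By \eqref{e:jensen}, this proves (ii) for $T=T'$. Letting $x\downarrow b(y)$ proves (iii). It also proves the second bound in (i), once the square is removed by subdividing the segment from $\theta$ to $\theta'$.

Finally, let $\lambda=T'/T$. By Brownian scaling, the problem for $(T',\theta)$ is the problem on $[0,T]$ with rate $\lambda r$ and volatility
\[
\sigma'_s=\sqrt\lambda\,\psi\Big(\theta(\lambda s)+\int_0^s\sqrt\lambda\,k(\lambda(s-t))\,dW_t\Big).
\]
The new kernel is nonnegative, so \eqref{e:upper} holds for it as well. The difference $\sqrt\lambda\,k(\lambda\cdot)-k$ satisfies the bounds of $(H_k)$ for $j=0,1$ with constant $C|\lambda-1|$. Also $|\theta(\lambda s)-\theta(s)|\le C|\lambda-1|$. By \eqref{e:IBP}, $|\sigma'-\sigma|\le\Lambda|\lambda-1|$. Thus $\mathcal E\le C|\lambda-1|$, and \eqref{e:jensen} completes the proof of (ii).
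\end{proof}

Parts (ii) and (iii), together with Lemma \ref{l:curve}(iii), give
\begin{equation}\label{e:U}
b(y')-b(y)\le a\beta(y)+C\varrho_a(y,y')^{1+2\gamma},\qquad y,y'\in\Y_R,\ a\in\R .
\end{equation}

\subsection{Growth at the boundary}

For $y\in\Y_R$, define the stopping time
\[
\zeta=\tfrac T2\wedge\inf\big\{s:[W]_s>1\ \text{ or }\ |X_s-x-\sigma_0\tB_s|+|W_s-\tW_s|>s^{1/2+\gamma}\big\}.
\]
Use Lemma \ref{l:BDG} and \eqref{e:X} with $q'<q$, and sum Markov's inequality over dyadic times. This gives
\begin{equation}\label{e:zeta}
\PP^y(\zeta\le s)+\Q^z(\zeta\le s)\le C_Ns^N\qquad\text{for every }N .
\end{equation}
By Lemma \ref{l:curve}, there is $R'$ depending only on $R$ such that, for $s\le\zeta$,
\begin{equation}\label{e:move}
y_s\in\Y_{R'},\qquad|\theta_s-\theta-W_sk|_q\le Cs^{1/2+\gamma},\qquad\varrho_{W_s}(y,y_s)\le|W_s|+C\sqrt s .
\end{equation}

\begin{lemma}\label{l:growth}
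Let $y\in\Y_R$ and $D=x-b(y)>0$. Then
\[
v(z)\le CD^2,\qquad c\,(D\wedge1)\le p(z)\le CD,\qquad \PP^y(\tau\wedge\zeta>s)\le CD/\sqrt s\quad(0<s\le1).
\]
\end{lemma}

\begin{proof}
Since $v\le p\le1$ and $p$ is nondecreasing in $x$, it suffices to treat small $D$.

\textbf{Step 1.} Start the system at $(b(y),y)$, and let $s=D^2$. By \eqref{e:DPP}, $\E^y[v(z_s)]\le CD^2$. Consider the event
\[
\{\zeta>s,\ |\tW_s|\le D,\ LD\le\tB_s\le(L+1)D\}.
\]
If $L$ is a large constant, then on this event $w(z_s)\ge w(b(y)+D,y)$, by \eqref{e:move} and Proposition \ref{p:lip}(ii). The event has probability at least $c$, because $|\rho|<1$. Hence $w(b(y)+D,y)\le CD^2$. Now \eqref{e:sub} with $x'=x+D$ gives $p\le CD$.

\textbf{Step 2.} Start the system at $z$. For $D<l\le1$, let $\chi$ be the minimum of $\zeta$ and the exit time of $D_s$ from $(0,l)$. Before $\chi$ we have $X\le1$. By \eqref{e:DPP} and \eqref{e:sub},
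\begin{equation}\label{e:exit}
c\,\E^y\chi\le\E^y[v(z_\chi)]\le l\,\E^y[p(z_\chi)]=l\,p(z).
\end{equation}
For $s\le\zeta$ we have $|D_s-D|\le C(|\tbW_s|+s^{1/2+\gamma})$. So for $l=2D$ we have $\PP^y(\chi>cD^2)\ge1/2$, and \eqref{e:exit} gives $p\ge cD$.

\textbf{Step 3.} We may assume $s>D^2$. Take $l=\sqrt s$. Step 2 on $\Y_{R'}$ gives $cl\,\PP^y(D_\chi=l)\le p(z)$, and \eqref{e:exit} gives $\PP^y(\chi>s)\le Clp(z)/s$. These two events cover $\{\tau\wedge\zeta>s\}$.
\end{proof}

\subsection{Differentiability of the boundary}

We first exclude kinks in the direction of the noise.

\begin{lemma}\label{l:flat}
The function $\beta$ is uniformly continuous on $(\Y_R,\varrho)$.
\end{lemma}

\begin{proof}
Suppose not. Then there is a sequence of pairs $y,y'\in\Y_R$ with $\varrho(y,y')\le\eps\to0$, along which
\[
\beta(y)\to\beta,\qquad \beta(y')\to\beta'\ne\beta,\qquad \psi(\theta(0))\to\sigma>0 .
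\]
Apply \eqref{e:U} to the pairs $(y,y_s)$, $(y,y')$ and $(y',y_s)$. For $s\le\zeta$ this gives
\[
b(y_s)-b(y)\le\min\{\beta(y)W_s,\beta(y')W_s\}+C_1\eps+C(\eps+|W_s|+\sqrt s)^{1+2\gamma}.
\]
Start at $x=b(y)+(C_1+1)\eps$. Put $\nu=(\rho\sigma-\beta,\bar\rho\sigma)$, $\nu'=(\rho\sigma-\beta',\bar\rho\sigma)$ and
\[
U_t=1+\eps^{-1}\max\{\nu\cdot\tbW_{\eps^2t},\ \nu'\cdot\tbW_{\eps^2t}\}.
\]
The law of $U$ under $\PP^y$ does not depend on $\eps$. For fixed $N$, we have $\eps^{-1}D_{\eps^2t}\ge U_t-o(1)$ in probability, uniformly in $t\le N$. By Lemma \ref{l:growth},
\[
C\eps\ge p(z)\ge c\,\E^y[D_{N\eps^2}\wedge1;\ \tau\wedge\zeta>N\eps^2].
\]
Fatou's lemma shows that the expectation of $U_N\one_{\{\min_{[0,N]}U>0\}}$ is bounded in $N$. Since $\nu$ and $\nu'$ are linearly independent, this contradicts Lemma \ref{l:cone}.
\end{proof}

Fix $y\in\Y_R$. Let $R'$ be the radius in \eqref{e:move} for starting points in $\Y_{3R}$. Define
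\[
\omega(\eps)=\eps^{2\gamma}F(\eps),\qquad F(\eps)=1+\sup_{y'\in\Y_{R'}}\frac{|\beta(y')-\beta(y)|}{(\eps\vee\varrho(y,y'))^{2\gamma}} .
\]
The function $F$ is finite and nonincreasing. By Lemma \ref{l:flat}, $\omega(\eps)\to0$ as $\eps\to0$, uniformly in $y\in\Y_R$. The next estimate is superlinear in $\omega$.

\begin{lemma}\label{l:second}
There is $\eps_0>0$, depending only on $R$, with the following property. If $\eps\le\eps_0$, $\|\varphi\|\le2R$ and $\varrho(y,y+\varphi)\le\eps$, then
\[
|b(y+\varphi)+b(y-\varphi)-2b(y)|\le C\eps\,\omega(\eps)^{1+\mu/2}.
\]
\end{lemma}

\begin{proof}
Write $\omega=\omega(\eps)$, so that $\eps^{2\gamma}\le\omega\le1$. Put $D=\eps\omega^{1+\mu/2}\ge\eps^2$. Fix $\delta\in(0,\mu/4]$ with $5\delta\le1-2H(1+\mu)$. Then
\begin{equation}\label{e:delta}
\eps^{1-5\delta}\le\eps^{2\gamma(1+\mu)}\le\omega^{1+\mu},\qquad(\eps/D)^\delta\le\omega^{-\mu/2}.
\end{equation}
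For $i=-1,0,1$, let $y^i=y+i\varphi$, $x^i=b(y^i)+D$ and $z^i=(x^i,y^i)$. Run the three systems with the same $\bW$, and mark their objects with the index $i$. Put
\[
\hat\tau=\min_i\tau^i,\qquad\Delta_s=\max_{i,j}|D^i_s-D^j_s| .
\]
On $\{\hat\tau\le T\}$ we have $0\le D^i_{\hat\tau}\le\Delta_{\hat\tau}$. We call a probability \emph{negligible} if it is $O(\eps^N)$ for every $N$. In Steps 1 and 2 we fix $i$ and work under $\PP^i$.

\textbf{Step 1.} For $0<l\le2$, let $\Omega_l=\min\{1,\omega\,(1\vee l/\eps)^{2\gamma}\}$. We claim that for every $m$,
\begin{equation}\label{e:Delta}
\Big\|\sup_{s\le l^2\wedge\zeta^i}\Delta_s\Big\|_{L^m}\le C_m(l\wedge\eps)\,\Omega_l,\qquad
\Big\|\sup_{s\le T}\Delta_s\Big\|_{L^m}\le C_m\eps .
\end{equation}
For each $j$ we have
\begin{equation}\label{e:XX}
X^j_s-X^i_s=x^j-x^i+\int_0^s(\sigma^j-\sigma^i)\,d\tB^i-\frac12\int_0^s(\sigma^j-\sigma^i)^2dt,\qquad|\sigma^j-\sigma^i|\le\Lambda|\varphi| .
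\end{equation}
Since $|\varphi|_q\le C\eps$, the second bound in \eqref{e:Delta} follows from \eqref{e:XX}, Proposition \ref{p:lip}(i) and \eqref{e:upper}.

For the first bound, note that $(l\vee\eps)^{2\gamma}\le C\Omega_l$. So by Lemma \ref{l:curve}(iii), the integrals in \eqref{e:XX} have the required size. It remains to compare the increments $b(y^j_s)-b(y^j)$ for different $j$. Let $s\le l^2\wedge\zeta^i$, and put $\xi=1+l^{-1}\sup_{t\le l^2\wedge\zeta^i}|W_t|$, which has bounded moments. By \eqref{e:move} and the definition of $\omega$,
\[
|\beta(y^j_s)-\beta(y)|\le C\xi\,\Omega_l .
\]
If $l\le\eps$, apply \eqref{e:U} to $y^j$ and $y^j_s$, in both orders. This gives
\[
|b(y^j_s)-b(y^j)-\beta(y)W_s|\le C\xi^2\,l\,\Omega_l .
\]
If $l>\eps$, choose $a$ with $\varrho_a(y,y+\varphi)\le\eps$. Then $y^j_s=y^0_s+j\varphi(s+\cdot)$, and $|\varphi(s+\cdot)-ak|_q\le C\eps l^{2\gamma}$ by Lemma \ref{l:curve}(ii). Proposition \ref{p:lip}(iii), applied in both orders, gives
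\[
|b(y^j_s)-b(y^0_s)-ja\beta(y)|\le C\xi\,\eps\,\Omega_l .
\]
This holds also at $s=0$. In both cases \eqref{e:Delta} follows.

\textbf{Step 2.} For $n=1,2$, put
\[
I_n=\E^i\big[(D^i_{\hat\tau}\wedge1)^{n-1}p(z^i_{\hat\tau});\ \hat\tau\le T\big]=\E^i\big[(D^i_{\hat\tau}\wedge1)^{n-1};\ \hat\tau\le T,\ \tau^i=\infty\big].
\]
We show that
\begin{equation}\label{e:I}
I_1\le CD\,\omega^{1/2},\qquad I_2\le CD^2 .
\end{equation}
Let $s_*=\eps^{2\delta}$. The events $\{\zeta^i\le s_*\}$ and $\{\sup\Delta>\eps^{1-\delta}\}$ have negligible probability.

Consider first the event $\{\hat\tau\le s_*<\zeta^i\}$. There $p(z^i_{\hat\tau})\le C\Delta_{\hat\tau}$. Split this event according to the smallest $l\in\{D,2D,4D,\dots\}$ with $\hat\tau\le l^2$. By Lemma \ref{l:growth}, the piece indexed by $l$ has probability at most $CD/l$. By H\"older's inequality and \eqref{e:Delta}, the contribution to $I_n$ is at most
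\[
C\sum_l(D/l)^{1-\delta}(l\wedge\eps)^n\,\Omega_l^n .
\]
For $n=2$ we use $\Omega_l^2\le\Omega_l^{1+\mu}$. Since $2\gamma(1+\mu)<1-\delta$, both sums are then bounded by a constant times the term with $l\approx\eps$. This gives
\[
CD(\eps/D)^\delta\omega\quad(n=1),\qquad C\eps D(\eps/D)^\delta\omega^{1+\mu}\quad(n=2).
\]
By \eqref{e:delta}, these bounds agree with \eqref{e:I}.

Now consider the event $\{s_*<\hat\tau\le T,\ \tau^i=\infty\}$. Up to a negligible probability, it is contained in
\[
\{\tau^i>s_*/2,\ [W]_{s_*}\le1\}\cap\Big\{0<\min_{[s_*,T]}D^i\le\eps^{1-\delta}\Big\}.
\]
Condition on $W$ and on the increments of $\tW^\perp$ outside $(s_*/2,s_*)$. The first event is then determined. On it, the minimum is Gaussian with variance $\bar\rho^2\int_{s_*/2}^{s_*}(\sigma^i)^2\ge cs_*$. By Lemma \ref{l:key}, the intersection has probability at most
\[
C\,\frac D{s_*}\cdot\frac{\eps^{1-\delta}}{\sqrt{s_*}}=CD\eps^{1-4\delta}.
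\]
So the contributions to $I_1$ and $I_2$ are at most $CD\eps^{1-4\delta}$ and $CD\eps^{2-5\delta}$. By \eqref{e:delta}, this proves \eqref{e:I}.

\textbf{Step 3.} Let $G=\{\hat\tau=\infty\}$. If $\eps_0$ is small, then \eqref{e:I} for $i=0$ gives
\[
\PP^0(G)=p(z^0)-I_1\ge cD .
\]
By \eqref{e:loss}, \eqref{e:sub}, \eqref{e:I} and Lemma \ref{l:growth}, we have $|J_{z^i}(\hat\tau)|\le CD^2$ for each $i$. The term $\E[1-e^{-r\hat\tau}]$ is the same in the three problems, so it cancels in the second difference. With $U_\pm=X_T^{\pm1}-X_T^0$, we obtain
\[
\big|\E^0[e^{U_+}+e^{U_-}-2;\ G]\big|\le CD^2 .
\]
We have $|U_\pm|\le\Delta_T$. The event $\{\Delta_T>\eps^{1-\delta}\}$ has negligible probability under all three measures, and $e^{U_\pm}\PP^0=e^{x^{\pm1}-x^0}\PP^{\pm1}$. Expanding the exponentials outside this event gives
\[
\big|\E^0[U_++U_-;\ G]\big|\le CD^2+CD\eps^{2-2\delta}\le CD^2 .
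\]
Let $\mathcal B=x^1+x^{-1}-2x^0$, which is the second difference of $b$. Since $|\sigma^1+\sigma^{-1}-2\sigma^0|\le\Lambda\varphi^2$, formula \eqref{e:XX} and Lemmas \ref{l:BDG} and \ref{l:curve}(iii) give
\[
\E^{\Q^{z^0}}|U_++U_--\mathcal B|\le C|\varphi^2|_{q,T}\le CD .
\]
As $G\subset\{\tau^0=\infty\}$ and $p(z^0)\le CD$, we conclude that $|\mathcal B|\,\PP^0(G)\le CD^2$. Hence $|\mathcal B|\le CD$.
\end{proof}

We can now prove the first main result.

\begin{theorem}\label{t:main}
Assume $(H_k)$ and $(H_\psi)$, and let $\alpha=\gamma\mu/(1+2\gamma)$. For every $T>0$, the free boundary $b(T,\cdot)$ is of class $C^{1,\alpha}$ on bounded subsets of $\Theta$. Its Fr\'echet derivative at $y=(T,\theta)$ is
\[
\ell^y[\varphi]=-\lim_{x\downarrow b(y)}\E^y\Big[\int_0^T\psi'(V_s)\varphi(s)\,d\tB_s\ \Big|\ \tau=\infty\Big],
\]
and this limit exists for every $\varphi\in L^q(0,T)$. Moreover, for all $y,y'\in\Y_R$,
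\begin{align}
|b(y')-b(y)-\ell^y[\theta'-\theta]|&\le C\varrho(y,y')^{(1+2\gamma)(1+\alpha)},\label{e:taylor}\\
|\beta(y')-\beta(y)|&\le C\varrho(y,y')^{2\gamma(1+\alpha)}.\label{e:beta}
\end{align}
\end{theorem}

\begin{proof}
\textbf{Step 1.} We show that $F$ is bounded. Let $y'\in\Y_{R'}$ with $\varrho_a(y,y')\le l$, where $l$ is small. Add the inequalities \eqref{e:U} for the pairs $(y,y')$, $(y',y\pm k_{2l})$ and $(y,y\mp k_{2l})$. By Lemma \ref{l:curve}(ii), we get
\[
b(y+k_{2l})+b(y-k_{2l})-2b(y)\le(\pm2l-a)\big(\beta(y')-\beta(y)\big)+Cl^{1+2\gamma}.
\]
For one choice of sign, the product on the right is at most $-l|\beta(y')-\beta(y)|$. So Lemma \ref{l:second} gives
\[
|\beta(y')-\beta(y)|\le C\omega(Cl)^{1+\mu/2}+Cl^{2\gamma}\le\big(\tfrac12F(l)+C\big)l^{2\gamma},
\]
provided that $l\le l_0$, where $l_0$ depends only on $R$. For $l>l_0$ the resulting bound holds trivially, after enlarging $C$. Taking $l=\eps\vee\varrho(y,y')$, we obtain $F(\eps)\le\frac12F(\eps)+C$. Thus $\omega(\eps)\le C\eps^{2\gamma}$.

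\textbf{Step 2.} Let $\eps=\varrho(y,y')$, which we may assume is small. Let $\varphi=\theta'-\theta$. Note that $(1+2\gamma)(1+\alpha)=1+2\gamma+\gamma\mu<2$. By Proposition \ref{p:lip}(iii) and Lemma \ref{l:curve}(iii), both numbers
\[
b(y\pm\varphi)-b(y)\mp\ell^y[\varphi]
\]
are at most $C\eps^{1+2\gamma+\gamma\mu}$. By Lemma \ref{l:second} and Step 1, their sum is at least $-C\eps^{1+2\gamma+\gamma\mu}$. Also $|b(y')-b(y+\varphi)|\le C\eps^2$. This proves \eqref{e:taylor}.

For $T=T'$, the right side of \eqref{e:taylor} is at most $C|\varphi|_q^{1+\alpha}$. So $\ell^y$ is the Fr\'echet derivative. Since $\Theta$ is dense in $L^q(0,T)$, the limit point $\ell^y$ is unique.

\textbf{Step 3.} Let $\|\varphi\|\le C$ and $\varrho(y,y+\varphi)\le C\eps$. Apply \eqref{e:taylor} to the pairs $(y,y')$, $(y,y'+\varphi)$ and $(y',y'+\varphi)$. This gives
\[
|\ell^{y'}[\varphi]-\ell^y[\varphi]|\le C\eps^{(1+2\gamma)(1+\alpha)} .
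\]
Every $\varphi$ with $\|\varphi\|\le\eps^{1+2\gamma}$ is admissible here. Hence $\|\ell^{y'}-\ell^y\|_{\Theta^*}\le C\eps^{(1+2\gamma)\alpha}$, which is at most $C\|\theta'-\theta\|^\alpha$ when $T=T'$. Finally, take $\varphi=k_l$ with $l=\eps^{1+\alpha}$. By Lemma \ref{l:curve}(ii), $l|\beta(y')-\beta(y)|\le Cl^{1+2\gamma}$, which is \eqref{e:beta}.
\end{proof}

\section{Applications}\label{s:app}

\subsection{Smooth fit and the reflection term}

Recall that $\sigma_0=\psi(\theta(0))$, and put
\[
\nu(y)=(\rho\sigma_0-\beta(y),\ \bar\rho\sigma_0),\qquad|\nu(y)|^2=\sigma_0^2-2\rho\sigma_0\beta(y)+\beta(y)^2 .
\]
This vector is the volatility of the distance to the boundary. Indeed, \eqref{e:move} and \eqref{e:taylor} give
\begin{equation}\label{e:Dlin}
|D_s-D-\nu(y)\cdot\tbW_s|\le C(|\tbW_s|+\sqrt s)^{1+2\gamma},\qquad s\le\zeta .
\end{equation}
By \eqref{e:beta} and Lemma \ref{l:curve}(iii), $\nu$ is uniformly continuous on $(\Y_R,\varrho)$. Also $c\le|\nu|\le C$ there.

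\begin{proposition}\label{p:fit}
As $D=x-b(y)\downarrow0$, uniformly in $y\in\Y_R$,
\[
u(x,y)=1-e^x+\frac r{|\nu(y)|^2}D^2+o(D^2),\qquad p(x,y)=\frac{2re^{-b(y)}}{|\nu(y)|^2}D+o(D).
\]
\end{proposition}

\begin{proof}
Take any sequence of $y\in\Y_R$ and $\eps\to0$ along which $\sigma_0$, $b(y)$ and $\nu(y)$ converge. Call the last limit $\nu$. For $\xi\in\R^2$, set
\[
z^\xi=\big(b(y)+\eps\sigma_0(\rho\xi_1+\bar\rho\xi_2),\ y+\xi_1k_\eps\big),\qquad f_\eps(\xi)=\eps^{-2}w(z^\xi).
\]
By \eqref{e:taylor}, the distance $D$ at $z^\xi$ equals $\eps(\nu\cdot\xi+o(1))$, locally uniformly in $\xi$.

Where $D=O(\eps)$, the function $w$ is $O(\eps)$-Lipschitz for the distance $|x-x'|+|T-T'|+|\theta-\theta'|_q$. This follows from Proposition \ref{p:lip}(ii), \eqref{e:sub} and Lemma \ref{l:growth}. So a subsequence of $f_\eps$ converges locally uniformly to a function $f$, and $0\le f\le C((\nu\cdot\xi)^+)^2$.

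Take a closed disc with centre $\xi$ inside the half-plane $\{\nu\cdot\xi>0\}$, and start the system at $z^\xi$. Let $\chi$ be the minimum of $N\eps^2$, $\zeta$, and the exit time of $\xi_s=\xi+\tbW_s/\eps$ from the disc. By \eqref{e:Dlin}, $\chi\le\tau$ for small $\eps$. By \eqref{e:move}, $z_\chi$ is within $o(\eps)$ of $z^{\xi_\chi}$ in the above distance. Let $\eps\to0$, and then $N\to\infty$, in the equality \eqref{e:DPP}. We find that $f(\xi)-r(\nu\cdot\xi)^2/|\nu|^2$ has the mean value property in the half-plane.

This harmonic function is $O((\nu\cdot\xi)^2)$. By Schwarz reflection it extends across the boundary line, where its Cauchy data vanish. So it is zero. Evaluating at $\xi_1=0$ gives the expansion of $u$. The expansion of $p$ follows from \eqref{e:sub} with $x'=x\pm\eta D$, on letting $\eta\to0$ after $D\to0$.
\end{proof}

From now on, $\bb_t=b(y_t)$. By Proposition \ref{p:lip}, this process is continuous on $[0,T]$, with $\bb_T=0$. It is adapted to $W$. The next formula is the counterpart of those in \cite{Jacka,Kim}, and its conditional form follows Romano--Touzi \cite{RT}.

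\begin{corollary}\label{c:EEP}
The reflection term in \eqref{e:RBSDE} is $K_t=r\int_0^t\one_{\{X_s\le\bb_s\}}ds$. Consequently,
\[
Y_0=\E\big[e^{-rT}(1-e^{X_T})^+\big]+\int_0^Tre^{-rt}\,\E\Big[\Phi\Big(\frac{\bb_t-m_t}{\sqrt{\Sigma_t}}\Big)\Big]dt .
\]
Here $\Phi$ is the standard normal distribution function, and
\[
m_t=x+\int_0^t\big(r-\tfrac12\sigma_s^2\big)ds+\rho\int_0^t\sigma_s\,dW_s,\qquad\Sigma_t=\bar\rho^2\int_0^t\sigma_s^2\,ds .
\]
\end{corollary}

\begin{proof}
The finite variation part of $e^{-rt}w(z_t)$ is $\int_0^te^{-rs}(r\,ds-dK_s)$. This process is a submartingale, by the equality in \eqref{e:DPP} with $\chi=t\wedge\tau$ and the Markov property. Hence $0\le dK\le r\,dt$.

On the open set of times where $X<\bb$, the process vanishes, so $dK=r\,dt$. Where $X>\bb$, we have $dK=0$. Given $W$, the variable $X_t$ is Gaussian with mean $m_t$ and variance $\Sigma_t$. So the set of times where $X=\bb$ is Lebesgue null, and both claims follow.
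\end{proof}

\begin{remark}
Once $W$ is frozen, $\rho\int\sigma\,dW$ becomes a deterministic rough driver, as in \cite{BBFP,LZZ}. The frozen stopping problem optimises over rules that know all of $W$, so its mean is in general only an upper bound for $Y_0$. Corollary \ref{c:EEP} identifies a frozen problem whose mean is exactly $Y_0$. It is linear, and its source term is $r\one_{\{x\le\bb_t\}}$.
\end{remark}

\subsection{Dynamics of the exercise boundary}

We first compute the response of $b$ to the short end of the curve. Put $L^y(s)=\ell^y[\one_{(0,s)}]$. If $T\le R$ and $\|\theta\|\le R$, then \eqref{e:ell} and Lemma \ref{l:BDG} give
\begin{equation}\label{e:L}
\big|\ell^z[\one_{(0,s)}]+\psi'(V_0)\,\E^{\Q^z}\tB_s\big|\le Cs^{1/2+\gamma},\qquad s\le T .
\end{equation}

\begin{lemma}\label{l:bessel}
For every $y\in\Y_R$, as $s\to0$,
\[
L^y(s)=-\psi'(V_0)\,g(y)\sqrt s+o(\sqrt s),\qquad g(y):=\sqrt{\frac8\pi}\ \frac{\sigma_0-\rho\beta(y)}{|\nu(y)|}.
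\]
\end{lemma}

\begin{proof}
Let $l=s^{(1+\gamma)/2}$. By \eqref{e:L}, it suffices to show that $\E^{\Q^z}\tB_s=(g(y)+o(1))\sqrt s$, uniformly for $0<D<l$.

\textbf{Step 1.} We first start at distance $D=l$, from any $y\in\Y_{R'}$. For $t\in[s/2,s]$,
\[
\E^{\Q^z}\tB_t=\E^y\Big[\frac{p(z_t)}{p(z)}\tB_t;\ \tau>t\Big].
\]
Let $U=\nu(y)\cdot\tbW$. Outside an event of probability $O(s^N)$ for every $N$, we have $\zeta>s$ and $\sup_{[0,s]}|\tbW|\le s^{1/2-\gamma/8}$. Then \eqref{e:Dlin} gives $\sup_{[0,s]}|D_\cdot-l-U|=o(l)$. On $\{\tau>t\}$, Proposition \ref{p:fit} gives $p(z_t)/p(z)=(1+o(1))D_t/l$.

Now use Lemma \ref{l:half}(i). Applied to an interval of length $o(l)$ around $l$, it controls the change of the survival event. Applied to $[0,2l]$, it controls the other errors. Together with Lemma \ref{l:half}(ii), we get
\[
\E^{\Q^z}\tB_t=l^{-1}\E^y\Big[(l+U_t)\tB_t;\ \min_{[0,t]}U>-l\Big]+o(\sqrt s)=g(y)\sqrt t+o(\sqrt s),
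\]
uniformly in $y$ and $t$.

\textbf{Step 2.} Now let $D<l$. Let $\chi$ be the first time at which $D_t=l$, and let $s_1=s^{1+\gamma/2}$. By Lemma \ref{l:growth},
\[
\Q^z(\chi\wedge\zeta>s_1)\le\frac{Cl}{p(z)}\,\PP^y(\tau\wedge\zeta>s_1)\le Cs^{\gamma/4}.
\]
By \eqref{e:zeta}, the event $E=\{\chi\le s_1\wedge\zeta\}$ has $\Q^z(E)\ge1-Cs^{\gamma/4}$. Lemma \ref{l:BDG}, with $q'$ close to $2$, then gives
\[
\E^{\Q^z}\tB_s=\E^{\Q^z}[\tB_s-\tB_\chi;E]+o(\sqrt s).
\]
Given $\F_\chi$, the system after $\chi$ has law $\Q^{z_\chi}$. On $E$ we have $y_\chi\in\Y_{R'}$ and $g(y_\chi)=g(y)+o(1)$. Step 1 finishes the proof.
\end{proof}

The next lemma provides the nondegeneracy needed for sharpness.

\begin{lemma}\label{l:maturity}
Let $k(a)=a^{H-1/2}$, suppose that $\psi'$ has no zeros, and let $2\gamma>\kappa$. If $\|\theta\|\le R$ and $0<T\le c$, then
\[
cT^H\le|\beta(T,\theta)|\le CT^\gamma .
\]
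\end{lemma}

\begin{proof}
The upper bound follows from $|k|_{q,T}\le CT^\gamma$. For the lower bound, assume $\psi'>0$; in the other case, reverse the sign of $L^y$ below.

Under $\Q^z$ we have $X_s>b(T-s,\theta_s)$. Also $b(T-s,\theta)\ge b(y)$. By Proposition \ref{p:lip}(i), \eqref{e:upper} and Lemma \ref{l:curve},
\[
X_s-x\ge-D-\Lambda\big(|W_s|T^\gamma+s^{1/2+\gamma}\big).
\]
Take expectations, use \eqref{e:X} and \eqref{e:L}, and let $D\to0$. This gives $L^y(s)\le Cs^{1/q}T^\gamma$.

Next, for the system started at $x=0$, \eqref{e:X} gives
\[
-b(y)\ge1-e^{b(y)}=u(b(y),y)\ge u(0,y)\ge\E^y\big[(e^{-X_T}-1)^+\big]\ge c\sqrt T .
\]
Under $\Q^z$ we have $X_T>0$. So \eqref{e:X} and \eqref{e:L} give $L^y(T)\le-c\sqrt T$. Integrating by parts,
\[
\beta(y)=k(T)L^y(T)+\int_0^T|k'(s)|L^y(s)\,ds\le-cT^H+CT^{H+2\gamma-\kappa}.
\]
The claim follows for small $T$.
\end{proof}

Our second main result describes the paths of the boundary.

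\begin{theorem}\label{t:dyn}
Assume $(H_k)$ and $(H_\psi)$, and let $\theta\in\Theta$ for every $\kappa<H$. Put $\beta_t=\beta(y_t)$ for $t<T$, and define $A$ by
\[
\bb_t=\bb_0+\int_0^t\beta_s\,dW_s+A_t .
\]
\begin{itemize}
\item[(i)] Almost surely, on compact subsets of $[0,T)$, the process $\beta$ is H\"older continuous of some order above $H$, and $A$ is H\"older continuous of every order below $H+1/2$. In particular, $\bb$ is H\"older continuous there of every order below $1/2$, and its quadratic variation is $\int_0^t\beta_s^2\,ds$.
\item[(ii)] Let $k(a)=a^{H-1/2}$ and $\widehat W_t=\int_0^t(t-s)^HdW_s$. For each $t\in(0,T)$, as $h\downarrow0$,
\[
h^{-H-1/2}\Big(A_{t+h}-A_t-\lambda_t\big(\widehat W_{t+h}-\widehat W_t\big)\Big)\to0\quad\text{in probability},
\]
where
\[
\lambda_t=\frac{\sqrt2\,\Gamma(1-H)}{H\,\Gamma(\frac12-H)}\ \frac{\psi'(V_t)\,(\sigma_t-\rho\beta_t)}{\sqrt{\sigma_t^2-2\rho\sigma_t\beta_t+\beta_t^2}} .
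\]
\item[(iii)] Suppose in addition that $\psi'$ has no zeros. Then almost surely there is $t_0<T$ such that $\beta_t\lambda_t\ne0$ on $(t_0,T)$. On every subinterval of $(t_0,T)$, the exponents $1/2$ for $\bb$ and $H+1/2$ for $A$ cannot be exceeded, and $A$ has infinite variation. The process $(\bb_t)_{t<T}$ is not a semimartingale.
\end{itemize}
\end{theorem}

\begin{proof}
Choose $\kappa$ and $q$ with $\gamma$ so close to $H$ that $\gamma(1+\alpha)>H$ and $2\gamma>\kappa$. The functional $\ell^y$ does not depend on this choice.

\textbf{Step 1.} Fix $T'<T$. On $[0,T']$, the path $y_t$ stays in $\Y_R$ for a random $R$. For $s<t\le T'$, put
\[
\varphi_{s,t}=\theta_t-\theta_s-(W_t-W_s)k .
\]
Lemma \ref{l:curve}, applied from time $s$, gives
\[
|\varphi_{s,t}|_q\le C|t-s|^{1/2+\gamma},\qquad\varrho(y_s,y_t)\le|W_t-W_s|+C|t-s|^{1/2},
\]
with a random constant $C$. By \eqref{e:beta}, $\beta$ is H\"older continuous of order $H+2\eta$, for some deterministic $\eta>0$.

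Stop $\beta$ when its H\"older seminorm exceeds a given level. Then $I_{s,t}=\int_s^t(\beta_a-\beta_s)\,dW_a$ has all $L^m$ norms of order $|t-s|^{1/2+H+2\eta}$. It satisfies
\[
I_{s,t}=I_{s,a}+I_{a,t}+(\beta_a-\beta_s)(W_t-W_a).
\]
Dyadic chaining, as in the proof of \cite[Theorem 3.1]{FH}, gives $|I_{s,t}|\le C|t-s|^{1/2+H+\eta}$ almost surely. Together with \eqref{e:taylor}, and after decreasing $\eta$, this yields
\begin{equation}\label{e:A}
\big|A_t-A_s-\ell^{y_s}[\varphi_{s,t}]\big|\le C|t-s|^{1/2+H+\eta}.
\end{equation}
So $A$ is H\"older continuous of order $1/2+\gamma$. Since $\gamma$ is arbitrarily close to $H$, part (i) follows.

\textbf{Step 2.} Fix $t\in(0,T)$. The curve $\varphi_{t,t+h}$ is the sum of $\theta(t+h+\cdot)-\theta(t+\cdot)$, which is $O(h)$, and of
\[
f_h(a)=\int_0^{t+h}\big[k(t+h-s+a)-k((t-s)^++a)\big]dW_s .
\]
By It\^o's isometry, $\E|\dot f_h(a)|\le C\min\{\sqrt h\,a^{H-3/2},\ h\,a^{H-2}\}$. Hence, for every $a_0>0$,
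\begin{equation}\label{e:fh}
\E\int_0^\infty\sqrt a\,|\dot f_h(a)|\,da\le Ch^{H+1/2},\qquad\E\int_{a_0}^\infty\sqrt a\,|\dot f_h(a)|\,da\le C_{a_0}h .
\end{equation}
Integration by parts gives $\ell^{y_t}[f_h]=-\int_0^\infty L^{y_t}(a)\dot f_h(a)\,da$. The function $L^{y_t}(a)/\sqrt a$ is bounded, and Lemma \ref{l:bessel} gives its limit at $0$. By \eqref{e:fh}, in probability,
\[
\ell^{y_t}[f_h]=\psi'(V_t)\,g(y_t)\int_0^\infty\sqrt a\,\dot f_h(a)\,da+o(h^{H+1/2}).
\]
For $s\ge0$, a beta integral gives
\[
\int_0^\infty\sqrt a\,\big(k'(s+a)-k'(a)\big)\,da=c_Hs^H,\qquad c_H=\frac{\sqrt\pi\,\Gamma(1-H)}{2H\,\Gamma(\frac12-H)} .
\]
By the stochastic Fubini theorem, $\int_0^\infty\sqrt a\,\dot f_h(a)\,da=c_H(\widehat W_{t+h}-\widehat W_t)$. With \eqref{e:A}, this proves (ii).

\textbf{Step 3.} Almost surely, $\sup_{t\le T}\|\theta_t\|<\infty$. By Lemma \ref{l:maturity}, $\beta_t\ne0$ for $t$ near $T$, and $\beta_t\to0$. Hence also $\lambda_t\ne0$ for $t$ near $T$. On intervals of such times, $\bb$ has positive quadratic variation, so it is not H\"older continuous of any order above $1/2$.

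The increment $\widehat W_{t+h}-\widehat W_t$ is Gaussian with variance at least $ch^{2H+1}$. By (ii) and Fubini's theorem, almost surely, for almost every $t$ with $\lambda_t\ne0$,
\[
\limsup_{h\downarrow0}h^{-a}|A_{t+h}-A_t|=\infty\qquad\text{for all }a>H+\tfrac12 .
\]
This proves the sharpness for $A$. Taking $a=1$ shows that $A$ has infinite variation, since functions of finite variation are differentiable almost everywhere. Finally, if $\bb$ were a semimartingale on $[0,T)$, then $A$ would be a continuous semimartingale with zero quadratic variation. It would then have locally finite variation, a contradiction.
\end{proof}

\begin{remark}
The rough Bergomi model has $k(a)=a^{H-1/2}$ and $\psi(v)=e^{cv}$. Its curve $\theta$ is a linear combination of $t^{2H}$ and the logarithm of the initial forward variance. So all the results above apply to it for every $H\in(0,1/2)$, every $\rho\in(-1,0]$, every $c>0$, and every positive $C^1$ initial forward variance.
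\end{remark}

\appendix

\section{Results on forward curves}\label{a:curves}

\begin{proof}[Proof of Lemma \ref{l:curve}]
Put $\kappa_0=\frac12-H+\kappa$ and $N_s(a)=\int_0^sk(s-t+a)\,dW_t$. Integration by parts gives
\begin{equation}\label{e:IBP}
N_s(a)=k(s+a)W_s+\int_0^sk'(t+a)(W_{s-t}-W_s)\,dt .
\end{equation}
Insert $|W_{s-t}-W_s|\le[W]_st^{\kappa_0}$ and $(H_k)$. We obtain
\[
|N_s(a)|\le C[W]_ss^\kappa,\qquad|\dot N_s(a)|\le C[W]_sa^{\kappa-1},
\]
and
\[
|N_s(a)-W_sk(a)|\le C[W]_ss^{\kappa_0}a^{H-1/2}\big(1\wedge\tfrac sa\big).
\]
We also have
\[
|k(s+a)-k(a)|\le Ca^{H-1/2}\big(1\wedge\tfrac sa\big),\qquad|\theta(s+a)-\theta(a)|\le C\|\theta\|\min\{s^\kappa,\ s(a\wedge1)^{\kappa-1}\}.
\]
The norm $|\cdot|_q$ of $a^{H-1/2}(1\wedge s/a)$ is at most $Cs^{H-1/2+1/q}\le Cs^\gamma$. That of the last minimum is at most $Cs^{\kappa+1/q}$. Shifts do not increase $\|\cdot\|$, and $\kappa+1/q=1/2+\gamma$. This proves (i) and the first two bounds of (ii). The third bound of (ii) follows directly from $(H_k)$.

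For (iii), use (ii) to write $\varphi=\eta k_\eps+f$ with $|\eta|\le1$, $|f|_q\le C\eps^{1+2\gamma}$ and $\|f\|\le C$. The function $f$ is $\kappa$-H\"older continuous. Averaging over intervals of length $\eps^2$ gives
\[
\sup_{[0,R]}|f|\le C\eps^{1+2\gamma-2/q}+C\eps^{2\kappa}\le C\eps^{2\kappa}.
\]
Since $|k_\eps|\le C\eps^{2H}$, the first bound follows. Next, $|f^2|_{q,R}\le C\eps^{1+2\gamma+2\kappa}$. With $\gamma'=\gamma(1+\mu)$,
\[
k_\eps(a)^2\le C\eps^{1+2\gamma'}(a+\eps^2)^{2H-\gamma'-1/2}.
\]
The last factor is bounded in $L^q(0,R)$, because
\[
2H-\gamma'-\tfrac12+\tfrac1q=(H-\kappa)+(H-\mu\gamma)>0 .
\]
This proves the second bound. The third follows from the first when $l\le\eps$. When $l>\eps$, it follows from $|\varphi|_{2,l^2}\le C\eps l^{2H}+C\eps^{1+2\gamma}$.
\end{proof}

\section{Some facts about planar Brownian motion}\label{a:BM}

\begin{lemma}\label{l:cone}
Let $\nu,\nu'\in\R^2$ be linearly independent, and let $U_t=1+\max\{\nu\cdot\bW_t,\nu'\cdot\bW_t\}$. Then $\E[U_N;\min_{[0,N]}U>0]$ is unbounded as $N\to\infty$.
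\end{lemma}

\begin{proof}
Write $U_t=f(\bW_t)$. The set $\{f>0\}$ is a cone, with some vertex $o$ and opening $\pi/\lambda$, where $\lambda<1$. In polar coordinates $(|\xi-o|,\vartheta)$ measured from one edge, let $h(\xi)=|\xi-o|^\lambda\sin(\lambda\vartheta)$. This function is positive and harmonic in the cone, and it vanishes on the boundary. By homogeneity, $h\le C|\xi-o|^{\lambda-1}f$. Optional stopping gives, for every $L>0$,
\[
0<h(0)\le CL^{\lambda-1}\,\E\Big[U_N;\min_{[0,N]}U>0\Big]+L^\lambda\,\PP(|\bW_N-o|\le L).
\]
If the expectation were bounded, letting $N\to\infty$ and then $L\to\infty$ would give a contradiction.
\end{proof}

\begin{lemma}\label{l:half}
Let $c\le|\nu|\le C$, $U=\nu\cdot\bW$ and $m_t=-\min_{[0,t]}U$.
\begin{itemize}
\item[(i)] For $0\le l\le l'$, we have $\E[t+|\bW_t|^2;\ l\le m_t\le l']\le C(l'-l)\sqrt t$.
\item[(ii)] As $l/\sqrt t\to0$, we have $l^{-1}\E[(l+U_t)\bW_t;\ m_t<l]=\big(\sqrt{8/\pi}\,\nu/|\nu|+o(1)\big)\sqrt t$.
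\end{itemize}
\end{lemma}

\begin{proof}
By scaling, take $t=|\nu|=1$. The component of $\bW$ orthogonal to $\nu$ is centred and independent of $U$. By the reflection principle, $(m_1,U_1)$ has density $\sqrt{2/\pi}\,(2m+u)e^{-(2m+u)^2/2}$ on $\{m>0,\ u>-m\}$. This gives (i). Under the weight $l^{-1}(l+U_1)\one_{\{m_1<l\}}$, the process $l+U$ is a three-dimensional Bessel process started at $l$. Its mean at time $1$ tends to $\sqrt{8/\pi}$ as $l\to0$, which gives (ii).
\end{proof}

\end{document}
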